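\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CL}{\mathbf{CL12}}
\newcommand{\CLc}{\mathbf{CL12}^{c}}
\newcommand{\CLp}{\mathbf{CL12}^{p}}
\newcommand{\seq}{\mathrel{\circ\!\!-}}
\newcommand{\ada}{\mbox{\large$\sqcap$}}
\newcommand{\ade}{\mbox{\large$\sqcup$}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Complete calculi for the preservation of computability\\ and of polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Japaridze proved that the system $\CL$ of computability logic derives a sequent exactly when one interpretation-independent strategy reduces its succedent to its antecedent. He deduced that the corresponding inferences preserve computability, polynomial time and polynomial space. This article axiomatizes preservation itself, with no uniformity assumed. Two additional rules, Restart and Resume, make $\CL$ sound and complete for the inferences that preserve computability relative to every oracle. Restart and a third rule, Timeout, do the same for polynomial time, and also for polynomial space. The two systems are incomparable. Oracles cannot be avoided: the first system is complete for a fixed oracle iff that oracle has PA degree, and for all other oracles preservation is $\Pi^1_1$-hard. The axiomatizations are also extended to the ideal universe, on which applied arithmetical theories are interpreted.
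\end{abstract}

\section{Introduction}

In \textbf{computability logic}, sentences stand for games between a machine and its environment, and the role of truth is played by the existence of an algorithmic winning strategy. The counterpart of classical consequence is therefore the following relation:
\begin{equation}\label{pres}
\text{\em under every interpretation that makes $E_1,\ldots,E_n$ computable, $F$ is computable.}
\end{equation}
This, or its version for a complexity class, is what an applied theory needs from its logical rules. The present paper determines when it holds.

The starting point is Japaridze's adequacy theorem \cite[Theorem 10.1]{lbcs}. It says that $\CL$ proves $E_1,\ldots,E_n\seq F$ iff this sequent has a \emph{logical solution}: a single strategy that wins it under all interpretations, using the $E_j$ as black boxes. Provability implies (\ref{pres}) and its polynomial time and polynomial space versions \cite[Theorem 10.5]{lbcs}. On these grounds $\CL$ was proposed as the strongest possible logical basis for constructive theories \cite{lbcs,cla4}. The sequel \cite{cl12} sharpened the soundness half to linear time and constant space, and extended preservation to finer classes. Its completeness half still concerns logical solutions. Nonuniform completeness theorems, such as the one in \cite{tcs}, deal with the validity of single formulas and let atoms depend on hidden variables. They do not characterize (\ref{pres}).

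Much nonuniform reasoning lies outside $\CL$. Suppose that, given $x$ and $y$, we can always settle one of the questions $p(x)$ and $q(y)$, without being able to prescribe which. Then $p$ or $q$ is decidable. Indeed, try to decide $p(x)$ by searching for a $y$ that makes the answer concern $x$. If the search fails for some $x$, that $x$ can be used to decide $q$. Kummer's cardinality theorem \cite{kummer} and its relatives (see \cite{tantau}) give deeper instances of (\ref{pres}).

We show that a single device accounts for all such reasoning that relativizes. One may suspend an attempt to solve the conclusion and \emph{restart}, assuming that the attempt has failed; later one may \emph{resume} it. For polynomial time, resuming must be given up, but a resource that stays silent may now be \emph{timed out}. The results are as follows.

\begin{itemize}
\item $\CL$ with Restart and Resume derives exactly the inferences that preserve computability relative to every oracle. $\CL$ with Restart and Timeout derives exactly those that preserve polynomial time, or equivalently polynomial space, relative to every oracle. Inferences may have many alternative conclusions (Theorem \ref{main}).
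\item $\CL$ itself remains complete when the black-box requirement is dropped: over an oracle of PA degree, it suffices that a solution of $F$ be computable from the \emph{codes} of solutions of the $E_j$ (Theorem \ref{uniform}). This contains the completeness theorem of \cite{lbcs}.
\item For every oracle not of PA degree, preservation is $\Pi^1_1$-hard. Without an oracle it is $\Pi^1_1$-complete (Theorem \ref{hard}). So the unrelativized relation (\ref{pres}) has no effective axiomatization.
\item The completeness theorem of \cite{lbcs} needs universes in which objects may be nameless. We also axiomatize preservation over the ideal universe, where each object has exactly one name (Theorem \ref{ideal}).
\end{itemize}

Several ideas are borrowed. Playing so as to keep a sequent unprovable is the method of \cite{lbcs}. We combine it with finite injury in the manner of Friedberg and Muchnik, and with an oracle construction in the manner of \cite{bgs}. Restart is named after Gabbay's rule for returning to the original goal \cite{gabbay}. The hardness proof uses Tennenbaum's argument on nonstandard models. The passage from logical solutions to (\ref{pres}) resembles that from Medvedev to Muchnik reducibility (see \cite{basu}). That relativization can make a computational property syntactically describable is familiar from computable structure theory \cite{akms,chisholm}.

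\section{Games, oracles and processes}

We use the language and semantics of \cite{lbcs}. Formulas are built from $\top,\bot$, atoms and negated atoms by $\wedge,\vee,\forall,\exists$ and the \textbf{choice operators} $\sqcap,\sqcup,\ada,\ade$. The language has identity and function letters, and its constants are the binary numerals. A \textbf{sentence} is a closed formula. A formula without choice operators is \textbf{elementary}. An \textbf{interpretation} $^*$ amounts to a classical structure for the language, so an object may have several names or none.

An occurrence is a \textbf{surface} one if it is not in the scope of a choice operator. A \textbf{$\top$-step} replaces a surface occurrence of $H_0\sqcup H_1$ by $H_0$ or $H_1$, or one of $\ade xH(x)$ by $H(t)$, where $t$ is a constant or a free variable. A \textbf{$\bot$-step} does the same with $\sqcap$ and $\ada$. The \textbf{elementarization} $\|A\|$ is obtained from $A$ by putting $\bot$ for all surface $\sqcup,\ade$-subformulas and $\top$ for all surface $\sqcap,\ada$-subformulas. Free and bound variables are taken from disjoint stocks.

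For a sentence $A$, the game $A^*$ is played by Machine ($\top$) and Environment ($\bot$), and the first player to move illegally loses. We need the following facts from \cite[Sections 2--4 and Lemma 8.2]{lbcs}.

\begin{description}
\item[(G1)] A player's legal moves are that player's steps, with $t$ a constant. A move is written as the address of an occurrence followed by the choice made, and the game continues as the resulting sentence. Hence the length of a legal run is at most the number of choice operators in $A$. If a $\top$-move and a $\bot$-move are both legal, they concern disjoint occurrences and commute.
\item[(G2)] A legal run ending in the sentence $P$ is won by $\top$ iff $\|P\|$ is true under $^*$.
\item[(G3)] The game is static. In particular, a run won by $\top$ remains so if $\top$'s moves are postponed relative to $\bot$'s, each player's moves keeping their order.
\end{description}

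Our machines will process Environment's moves one at a time, in order. If all of them are eventually processed, then by (G3) it suffices to win the \textbf{virtual run}, in which each is placed at the moment of its processing. A machine that meets a move illegal in the virtual run stops, and wins by (G3). We shall not mention this case again.

An \textbf{$O$-machine} is an HPM, the interactive Turing machine of \cite{lbcs}, with an oracle for the set $O$. Its query tape counts as work space. It is an \textbf{$O$-solution} of a game if it wins against every behavior of Environment, and the game is then \textbf{$O$-computable}. The \textbf{background} $\ell$ at a given time is the greatest size of Environment's moves so far, or $0$ if there are none. A machine runs in \textbf{time} $h$ if each of its moves has size at most $h(\ell)$ and comes at most $h(\ell)$ cycles after the preceding move of either player (or after the start). It runs in \textbf{space} $h$ if at every time it has used at most $h(\ell)$ work cells.

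\begin{definition}
A \textbf{pool} is a recursively enumerable set of sentences in which only finitely many constants occur. An \textbf{inference} $E_1,\ldots,E_n/\G$ consists of $n\geq0$ sentences, its premises, and a nonempty pool $\G$ of conclusions. It \textbf{preserves $O$-computability} if, under every interpretation making all premises $O$-computable, at least one conclusion is $O$-computable. Preservation of polynomial time and of polynomial space $O$-computability is defined likewise.
\end{definition}

The principal case is $\G=\{F\}$. The solution of $F^*$ may depend in any way on $^*$ and on the solutions of the premises.

The next notion takes care of timing in simulations. A \textbf{process} of a machine $\N$ on a sentence $A$ is a simulated play of $A$ by $\N$, stopped after finitely many cycles, in which we act as the adversary. It is stored as a configuration, a queue of moves of $\N$ not yet reported, and a sentence called its \textbf{face}. A new process has the initial configuration, the empty queue and the face $A$. A process can be copied, and it can be advanced in two ways.
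\begin{itemize}
\item To \textbf{feed} it a $\bot$-move legal in its face, simulate one cycle in which the adversary makes that move, and apply the move to the face.
\item To \textbf{poll} it, simulate one cycle in which the adversary is silent. If the queue is then nonempty, remove its first move and apply it to the face. The process is said to \textbf{report} this move.
\end{itemize}
Legal moves made by $\N$ join the queue. If $\N$ moves illegally, no further cycles are simulated. Until then, by the commutation in (G1), the queue always leads from the face to the actual position. So all fed moves are legal, and all reports are $\top$-steps of the face. A process is \textbf{mute} if no number of consecutive polls makes it report.

\begin{lemma}\label{mute}
If $\N$ wins $A^*$ and a process of $\N$ on $A$ with face $P$ is mute, then $\|P\|$ is true under $^*$.
\end{lemma}

\begin{proof}
Since $\N$ wins, it makes no illegal move in the simulation. Polling forever thus yields a computation branch of $\N$ whose run is legal and ends in $P$. Apply (G2).
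\end{proof}

A function $\delta$ is a \textbf{deadline} for $\N$ on $A$ if every process that makes no report in $\delta(\ell)$ consecutive polls is mute, where $\ell$ is its background. A solution with a computable deadline is \textbf{clocked}. A time $h$ machine has the deadline $h+1$. A polynomial space machine has a deadline $2^{h}$ with $h$ a polynomial: a legal run has boundedly many moves, each of polynomial size, so a longer silence forces a repeated configuration.

\section{Two extensions of $\CL$}

A \textbf{sequent} will be an expression
\[\vec E\seq[\vec S]\,F,\]
where $\vec E=E_1,\ldots,E_n$ is the \textbf{antecedent}, $\vec S=S_1,\ldots,S_k$ is the \textbf{stack} ($n,k\geq0$), and $F$ is the \textbf{succedent}. An empty stack is omitted. Intuitively, the stack holds the positions at which earlier attempts were suspended. The sequent is \textbf{stable} if
\[\|E_1\|\wedge\ldots\wedge\|E_n\|\ \to\ \|S_1\|\vee\ldots\vee\|S_k\|\vee\|F\|\]
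is classically valid.

The \textbf{$\top$-successors} of a formula in a sequent are the results of its $\top$-steps, where for each quantifier we count only one step, made with a variable new to the sequent. Similarly for \textbf{$\bot$-successors}. Fix a pool $\G$, possibly empty.

\begin{center}\textbf{THE RULES}\end{center}
\begin{description}
\item[Structure.] From $\vec K\seq[\vec S]F$ conclude $\vec E\seq[\vec S]F$, if every member of $\vec K$ occurs in $\vec E$.
\item[Choose.] Conclude $X$ from the result of making a $\top$-step in its succedent, or a $\bot$-step in one member of its antecedent.
\item[Wait.] Conclude a stable sequent $X$ from all sequents obtained by replacing its succedent by a $\bot$-successor, or one member of its antecedent by a $\top$-successor.
\item[Restart.] For any $G\in\G$:
\[\frac{\vec E\seq[\vec S]F'\ \text{ for all $\bot$-successors $F'$ of $F$}\qquad\quad \vec E\seq[\vec S,F]\,G}{\vec E\seq[\vec S]F}\]
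\item[Resume.]
\[\frac{\vec E\seq[\vec S]F}{\vec E\seq[\vec S,F]\,H}\]
\item[Timeout.]
\[\frac{\vec E,P'\seq[\vec S]F\ \text{ for all $\top$-successors $P'$ of $P$}\qquad\quad \vec E,P,\|P\|\seq[\vec S]F}{\vec E,P\seq[\vec S]F}\]
\end{description}

The system $\CLc(\G)$ has all of these rules except Timeout. The system $\CLp(\G)$ has all except Resume. Provability in each is recursively enumerable. On empty stacks the first three rules amount to $\CL$ with Exchange and Weakening, which are admissible \cite[Fact 11.1]{lbcs}. So $\CLc(\emptyset)$ proves the same stackless sequents as $\CL$.

\begin{example}
Let $\G=\{p\sqcup\neg p\}$. Both systems prove $p\sqcup\neg p$, which $\CL$ does not. Wait gives $\seq[p]\neg p$, Choose gives $\seq[p](p\sqcup\neg p)$, Restart gives $\seq p$, and Choose finishes the proof.
\end{example}

\begin{example}\label{search}
Let $A(x)=p(x)\sqcup\neg p(x)$ and $B(y)=q(y)\sqcup\neg q(y)$. Put
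\[E=\ada x\ada y\bigl(A(x)\sqcup B(y)\bigr),\qquad F=\ada xA(x)\sqcup\ada yB(y).\]
The argument from the introduction becomes the following proof in $\CLc(\{F\})$:
\[\begin{array}{lll}
1.& A(u)\seq A(u)&\text{as in }\CL\\
2.& A(u)\seq[A(u)]\,B(v)&\text{Resume: 1}\\
3.& B(v)\seq[A(u)]\,B(v)&\text{as in }\CL\\
4.& A(u)\sqcup B(v)\seq[A(u)]\,B(v)&\text{Wait: 2, 3}\\
5.& E\seq[A(u)]\,B(v)&\text{Choose twice: 4}\\
6.& E\seq[A(u)]\,F&\text{Wait, Choose: 5}\\
7.& E\seq A(u)&\text{Restart: 6}\\
8.& E\seq F&\text{Wait, Choose: 7}
\end{array}\]
This inference does not preserve polynomial time. Let $t_0=1$ and $t_{k+1}=2^{t_k}$. Ordinary diagonalization gives sets $p,q$ of numerals, decidable in exponential but not polynomial time, whose members have lengths of the forms $t_{2k}$ and $t_{2k+1}$, respectively. Then $F$ has no polynomial time solution. But $E$ has one: answer negatively about an argument of inappropriate length if there is one, and otherwise decide the shorter argument.
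\end{example}

\begin{example}\label{clock}
Let
\[E=\ada x\bigl(p(x)\to q_0(x)\sqcup q_1(x)\bigr),\qquad F=\ada x\bigl((p(x)\to q_0(x))\sqcup(p(x)\to q_1(x))\bigr).\]
Then $\CLp(\{F\})$ proves $E\seq F$. Working upward, remove the two quantifiers by Wait and Choose, and apply Timeout. The antecedents of the three premises contain $p(u)\to q_0(u)$, $p(u)\to q_1(u)$ and $p(u)\to\bot$, respectively. Each premise follows by Wait, Choose and Structure.

This inference does not preserve computability. Let $q_0,q_1$ be recursively inseparable r.e.\ sets and $p$ their union. Then $E$ is solved by enumerating them, while a solution of $F$ would separate them.
\end{example}

Call a constant \textbf{fresh} for a sequent if it occurs neither in that sequent nor in $\G$. The following lemma allows our completeness proofs to deal with closed sequents only.

\begin{lemma}\label{fresh}
In either system, let an unprovable closed sequent $X$ be the conclusion of an instance of Wait, Restart or (if available) Timeout. Let $c$ be fresh for $X$. Then some premise, with $c$ put for its new variable if it has one, is unprovable.
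\end{lemma}

\begin{proof}
It suffices to turn a proof of $Y(c)$ into a proof of the premise $Y(y)$. Rename $y$ if it occurs in the proof, and then replace $c$ by $y$ everywhere. This preserves classical validity and does not affect members of $\G$. So every rule application remains correct.
\end{proof}

\section{The soundness of the two systems}

\begin{theorem}\label{sound}
Let $E_1,\ldots,E_n,F$ be sentences, $\G$ a pool and $O$ an oracle.
\begin{enumerate}
\item If $\CLc(\G)$ proves $\vec E\seq F$, then $\vec E/(\G\cup\{F\})$ preserves $O$-computability.
\item If $\CLp(\G)$ proves $\vec E\seq F$, then $\vec E/(\G\cup\{F\})$ preserves polynomial time $O$-computability, and also polynomial space $O$-computability.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a proof written as a tree, an interpretation, and $O$-solutions $\N_j$ of the $E_j$ of the relevant kind. In clause 2, fix also their polynomial or exponential deadlines.

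\emph{States.} A \textbf{state} consists of a node of the tree, an assignment $\sigma$ of constants to free variables (almost all of them $0$), and a process with face $P\sigma$ for each antecedent formula $P$ at that node. Each process is one of some $\N_j$ on $E_j$, or one of the silent machine on a true elementary sentence. Thus Lemma \ref{mute} applies to it. The \textbf{level} of a state is the length of its stack, and its \textbf{goal} is its succedent under $\sigma$.

The transitions from a state depend on the rule used at its node. All except unsuccessful polls lead to a premise.
\begin{itemize}
\item At Structure, copy or discard processes as needed.
\item At Choose in the antecedent, feed the corresponding move to the corresponding process. At Choose in the succedent, the transition is an \textbf{output} of the corresponding move.
\item At Wait, poll any one process. If it reports, go to the matching premise. Otherwise stay at the node.
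\item At Wait and at Restart, each $\bot$-move legal in the goal gives an \textbf{input} transition to the matching premise.
\item At Restart there is also a \textbf{push} to the last premise. At Resume there is a \textbf{pop} to the premise.
\item At Timeout, poll the process of $P$ until it reports or its deadline passes. In the first case go to the matching premise. In the second, $\|P\sigma\|$ is true by Lemma \ref{mute}; go to the last premise and give this sentence a silent process.
\end{itemize}
If the matching premise has a new variable, reset $\sigma$ at that variable to the constant just chosen. The variable does not occur in the conclusion, so no other instance changes. In particular, a formula keeps its instance as long as it is on the stack. States are finite objects, and the finite paths of transitions from a given state can be enumerated using $O$.

\emph{Machines.} For a state $s$ of level $k$, define an $O$-machine $\M_s$ playing the goal of $s$. It maintains a current state, initially $s$. At Structure, Choose and Timeout it follows the transition, making outputs as real moves. At Resume it stops. At Wait and Restart it keeps looking for an unprocessed move of Environment, and takes the oldest one as an input. While there is none, it does the following.
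\begin{itemize}
\item At Wait, it polls all processes cyclically, following the resulting transitions.
\item At Restart, it searches for a \textbf{detour}: a path from the current state that begins with the push and ends on first returning to level $k$. If it finds one, it jumps to the endpoint. The inputs and outputs along a detour are only imagined.
\end{itemize}
A detour does not change the goal. Hence the current state always has level $k$, is reachable from $s$, and has the position of the virtual run as its goal.

\emph{One of the machines wins.} Call a state \textbf{good} if its goal is in $\G\cup\{F\}$, the instances of its stack formulas have false elementarizations, and no path from it reaches a lower level. The state at the root with new processes of the $\N_j$ is good. Levels are bounded because the proof is finite. Take a good state $s$ of greatest level, and consider any play by $\M_s$.

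The machine never reaches a Resume node, since a pop there would lead below the level of $s$. Every change of node goes up the tree. So the machine eventually stays at one Wait or Restart node, with all of Environment's moves processed. Let $H$ be its goal there. By (G2) and (G3), it suffices to show that $\|H\|$ is true.

At a Wait node all processes are mute, so the elementarizations of their faces are true. Those of the stack instances are false, since the stack is that of $s$. By stability, $\|H\|$ is true.

At a Restart node, let $s'$ result from the push. Its goal is in $\G$. No path from $s'$ reaches a lower level, because the search for a detour never succeeds. If $\|H\|$ were false, $s'$ would be a good state of greater level than $s$. So $\|H\|$ is true. This proves clause 1.

\emph{Complexity.} In $\CLp(\G)$ there are no pops and hence no detours, so we let $\M_s$ omit the search. At Wait it can also stop polling a process whose deadline has passed. Apart from watching the run tape, it then performs a bounded number of operations in the whole play. Each reads or makes a move, copies or feeds a process, or polls a process up to its deadline.

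If the $\N_j$ run in polynomial time, the cost of an operation and the size of the resulting state are polynomial in the background and the size of the previous state. The initial state is fixed. So the total cost of the operations up to any moment is polynomial in the background. Watching ends only when Environment moves, and therefore $\M_s$ runs in polynomial time. If the $\N_j$ run in polynomial space, the same induction bounds the sizes of states, and counting up to a deadline takes polynomial space.
\end{proof}

\section{The completeness of $\CLc$}

Let $K_i=\{e\mid\varphi_e(e)=i\}$ for $i=0,1$. An oracle has \textbf{PA degree} if it computes a set containing $K_1$ and disjoint from $K_0$. Equivalently, it computes a function $g$ with values in $\{0,1\}$ such that $g(e)\neq\varphi_e(e)$ whenever the latter is defined. The halting set has PA degree, and so do some low sets \cite{js}.

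\begin{lemma}\label{select}
Given a finite list of $\Pi^0_1$ statements, at least one of them true, an oracle of PA degree can select a true one.
\end{lemma}

\begin{proof}
For two statements numbered $0$ and $1$, let program $e$ search for counterexamples and output the number of the statement refuted first. If statement $g(e)$ were false, the other would be true, and $\varphi_e(e)=g(e)$. So statement $g(e)$ is true. For longer lists iterate, using the closure of $\Pi^0_1$ under disjunction.
\end{proof}

\begin{theorem}\label{compc}
Let $O$ have PA degree, and let the closed sequent $E_1,\ldots,E_n\seq F$ be unprovable in $\CLc(\G)$. From any $O$-machine $\M_0$ one can effectively find $O$-machines $\N_1,\ldots,\N_n$ such that, under some interpretation $^*$, each $\N_j$ wins $E_j^*$, $\M_0$ does not win $F^*$, and no $G^*$ with $G\in\G$ is $O$-computable.
\end{theorem}

\begin{proof}
Put $G_0=F$. If $\G\neq\emptyset$, effectively enumerate all pairs of an $O$-machine and a member of $\G$ as $(\M_i,G_i)$, $i\geq1$. We must defeat all these machines under one interpretation.

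\emph{The construction.} We maintain a growing finite set of \textbf{listed} sentences. A listed sentence may at some time be \textbf{answered}, once and for all, by a $\top$-step leading to a listed sentence. We also maintain \textbf{sessions} $0,\ldots,k$, where session $i$ is a process of $\M_i$ on $G_i$, with face $F_i$. The \textbf{current sequent} is
\[X=\quad\vec D\seq[F_0,\ldots,F_{k-1}]\,F_k,\]
where $\vec D$ enumerates the listed, unanswered sentences. Initially the $E_j$ are listed and there is only a new session $0$. We keep $X$ unprovable. Stage $t=0,1,\ldots$ has four parts. All selections use Lemma \ref{select}, and new variables in premises are replaced by fresh constants.

\begin{enumerate}
\item For each $P$ in $\vec D$, list the results of all $\bot$-steps of $P$ that choose a conjunct or a constant $\leq t$. The old $X$ follows from the new one by Choose and Structure, so the new one is unprovable.

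\item Poll sessions $0,\ldots,k$ in turn, stopping at the first report. If session $i$ reports, delete all sessions after it. The old $X$ follows from the new one by Choose and then $k-i$ applications of Resume.

\item Skip this part if $\G=\emptyset$. Otherwise consider Restart with conclusion $X$ and with $G=G_{k+1}$. Select an unprovable premise, which exists by Lemma \ref{fresh}. If it comes from a $\bot$-step of $F_k$, feed that move to session $k$ and repeat this part. If it is the last premise, open a new session $k+1$ and go to part 4. Each repetition removes a choice operator from $F_k$, so this part terminates.

\item Select a true statement among ``$X$ is unstable'' and ``$Y$ is unprovable'', where $Y$ ranges over the premises that Wait would require for $X$. One is true by Lemma \ref{fresh}. If the first is selected, end the stage. If $Y$ changes the succedent, feed the corresponding move to the last session. If $Y$ replaces $P$ in $\vec D$ by $P'$, list $P'$ and answer $P$ by this step. In either case the antecedent of the new $X$ is included in that of $Y$, so $X$ stays unprovable, and we repeat this part. Each repetition lowers the number of choice operators in $X$.
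\end{enumerate}
The construction is $O$-computable, uniformly in $\M_0$. At the end of every stage $X$ is unstable.

\emph{The interpretation.} The face of a process can change only finitely often. Session $0$ is never deleted, and any other session is deleted only when an earlier one reports. By induction on $i$, each pair $(\M_i,G_i)$ therefore acquires a permanent session with a final face $F_i^\infty$. From some stage on, this session is polled at every stage, is never fed and never reports. So it is mute. Let
\[T=\{\|P\|\mid P\text{ is listed and never answered}\}\ \cup\ \{\neg\|F_i^\infty\|\mid\text{all }i\}.\]
Any finite part of $T$ is true in a countermodel witnessing the instability of $X$ at the end of a sufficiently late stage. By compactness, $T$ is true under some interpretation $^*$. By Lemma \ref{mute}, no $\M_i$ wins $G_i^*$.

\emph{The solutions.} Machine $\N_j$ keeps a listed sentence $P$, initially $E_j$, and runs the construction. After each stage it acts as follows. If $P$ has been answered, it makes the answering move and passes to the result. Otherwise, if the oldest unprocessed move of Environment takes $P$ to a listed sentence, it processes that move and passes to that sentence.

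In any play, $P$ reaches a final value, and this value is never answered. By part 1, the results of all its $\bot$-steps get listed, so no move of Environment remains unprocessed. Since $\|P\|\in T$, the virtual run is won. Thus $\N_j$ wins $E_j^*$.
\end{proof}

\section{The completeness of $\CLp$}

The solutions of the previous section may answer arbitrarily late. To obtain fast ones we use Timeout to fix each answer at once, and store the answers in the oracle.

\begin{theorem}\label{compp}
Let $E_1,\ldots,E_n/\G$ be an inference and $F\in\G$. If $\CLp(\G)$ does not prove $\vec E\seq F$, then there are an oracle $O$ and an interpretation $^*$ such that each $E_j^*$ has an $O$-solution running in both polynomial time and polynomial space, while no $G^*$ with $G\in\G$ has a clocked $O$-solution.
\end{theorem}

\begin{proof}
Let $d$ bound the number of choice operators in each $E_j$. A \textbf{history} is a tuple $\eta=(j,\beta_1,\ldots,\beta_m)$, where $1\leq j\leq n$, $m\leq d$, and the $\beta_i$ are moves. Code histories and lists of moves by binary strings with linear overhead. Arrange that the length $|\eta|$ of the code exceeds the size of each $\beta_i$ and the code length of each proper prefix of $\eta$. We shall define a list $R(\eta)$ of at most $d$ moves for every $\eta$, and put
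\[O=\{\langle\eta,w\rangle\mid w\text{ is a prefix of the code of }R(\eta)\}.\]

To keep these lists short, we \textbf{reserve} constants $c_{\eta,1},\ldots,c_{\eta,d}$ for each $\eta$, calling $\eta$ their \textbf{owner}. They are all distinct, have length greater than $|\eta|$ but linear in $|\eta|$, and do not occur in $\vec E$ or $\G$. Infinitely many constants remain unreserved. For instance, $c_{\eta,i}$ may consist of a fixed long block of $1$s, then $i$ written in fixed width, then the code of $\eta$.

We maintain an unprovable closed sequent $X$, initially $\vec E\seq F$, and finitely many \textbf{settled} histories, for which $R$ is defined. A settled history is either \textbf{void} or has a sentence $P_\eta$. The $E_j$, and all $P_\eta$ and $\|P_\eta\|$, stay in the antecedent permanently. Between operations, every reserved constant in $X$ has a settled owner.

\emph{Settling a history.} Let $\eta=(j,\beta_1,\ldots,\beta_m)$ be unsettled. If $m=0$, put $Q=E_j$. Otherwise first settle $\eta^-=(j,\beta_1,\ldots,\beta_{m-1})$. If $\eta^-$ is void, or $\beta_m$ is not a legal $\bot$-move in $P_{\eta^-}$, declare $\eta$ void with $R(\eta)$ empty, and finish. If not, settle the owner of the constant chosen by $\beta_m$, if there is one, and let $Q$ be the result of $\beta_m$ in $P_{\eta^-}$. These recursive calls concern shorter codes, so the recursion terminates.

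Add a new occurrence of $Q$ to the antecedent. By Choose and Structure, $X$ remains unprovable. Consider Timeout on this occurrence, and pass to an unprovable premise by Lemma \ref{fresh}. Repeat on the resulting occurrence until the last premise, containing $P$ and $\|P\|$, is taken. For the new variables use $c_{\eta,1},c_{\eta,2},\ldots$ in turn; they are fresh because $\eta$ was unsettled. Put $P_\eta=P$, and let $R(\eta)$ be the list of the $\top$-moves that led from $Q$ to $P$. Its size is at most linear in $|\eta|$.

\emph{Diagonalization.} Enumerate all triples $(\M_i,\delta_i,G_i)$, $i\geq0$, of an oracle machine, a computable function and a member of $\G$, with $G_0=F$. Nothing here needs to be effective. Stage $i$ begins with $G_i$ as the succedent. Settle all histories with codes of length at most $i$, and start a new process of $\M_i$ on $G_i$. Whenever the simulated machine asks its oracle about $\langle\eta,w\rangle$, settle $\eta$ and answer accordingly. The simulation thus agrees with the final $O$. Now repeat the following, where $\ell$ is the current background of the process.

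Poll until there is a report or $\delta_i(\ell)$ polls have passed. If there is a report, settle the owner of its constant, if there is one, and apply the move to the succedent. By Choose, $X$ remains unprovable. If there is no report, pass to an unprovable premise of Restart with $G=G_{i+1}$, using an unreserved fresh constant. If that premise comes from a $\bot$-step, feed the move to the process. If it is the last premise, end the stage, and let $F_i$ be the face just put on the stack.

Every round but the last removes a choice operator from the face. So every stage ends, and every history gets settled.

\emph{The interpretation.} Let
\[T=\{\|P_\eta\|\mid\eta\text{ is not void}\}\ \cup\ \{\neg\|F_i\|\mid i\geq0\}.\]
Suppose a finite part of $T$ is unsatisfiable. Then at some time $X$ has a stack $\vec S$, and elementary antecedent sentences $\vec K$, such that $\vec K\seq[\vec S]H$ is stable for every $H$. All these sequents are provable by Wait, by induction on the number of choice operators in $H$. Structure then proves $X$, a contradiction. Hence $T$ is true under some interpretation $^*$.

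If $\M_i$ were an $O$-solution of $G_i^*$ with deadline $\delta_i$, its process would be mute at the end of stage $i$. By Lemma \ref{mute}, $\|F_i\|$ would be true. So no conclusion has a clocked $O$-solution.

\emph{The solutions.} Machine $\N_j$ keeps a history $\eta$, initially $(j)$. It reads $R(\eta)$ from the oracle bit by bit and makes these moves, reaching $P_\eta$ in the virtual run. It then waits for the next move of Environment, appends it to $\eta$, and repeats. Every legal virtual run ends in some $P_\eta$, so $\N_j$ wins. There are at most $d+1$ rounds, and the sizes of $\eta$ and $R(\eta)$ are at most linear in the background. So $\N_j$ runs in polynomial time and space.
\end{proof}

\section{Preservation and logical consequence}

We can now state the main result.

\begin{theorem}\label{main}
Let $\vec E/\G$ be an inference and $F\in\G$.
\begin{enumerate}
\item The following conditions are equivalent:
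\begin{description}
\item[(i)] $\CLc(\G)$ proves $\vec E\seq F$.
\item[(ii)] The inference preserves $O$-computability for every $O$.
\item[(iii)] It preserves $O$-computability for some $O$ of PA degree.
\end{description}
\item The following conditions are equivalent:
\begin{description}
\item[(i)] $\CLp(\G)$ proves $\vec E\seq F$.
\item[(ii)] The inference preserves polynomial time $O$-computability for every $O$.
\item[(iii)] It preserves polynomial space $O$-computability for every $O$.
\item[(iv)] For every $O$ and every interpretation, if all premises have $O$-solutions running in both polynomial time and polynomial space, then some conclusion has a clocked $O$-solution.
\end{description}
\end{enumerate}
\end{theorem}

\begin{proof}
In clause 1, (i) implies (ii) by Theorem \ref{sound}, (ii) trivially implies (iii), and (iii) implies (i) by Theorem \ref{compc}. In clause 2, (i) implies (ii) and (iii) by Theorem \ref{sound}. Each of these implies (iv), and (iv) implies (i) by Theorem \ref{compp}.
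\end{proof}

By Examples \ref{search} and \ref{clock}, neither class of inferences contains the other. Condition (iv) also exhibits a gap. If, relative to every oracle, an inference leads from polynomial time to \emph{some} computable time bound, then it leads to polynomial time.

The solutions in Theorem \ref{sound} depend on a finite piece of advice, the state $s$. The next theorem shows that $\CL$ covers exactly the cases where computability is preserved without advice. As in \cite{lbcs}, an $n$-ary \textbf{GHPM} is a machine $\M$ with $n$ additional numerical inputs, $\M(c_1,\ldots,c_n)$ is the machine obtained by fixing them, and $\code{\N}$ is the code of $\N$.

\begin{theorem}\label{uniform}
Let $O$ have PA degree and let $E_1,\ldots,E_n,F$ be sentences. Then $\CL$ proves $\vec E\seq F$ iff there is a GHPM $\M$ with oracle $O$ such that, for every interpretation $^*$ and all $O$-solutions $\N_j$ of the $E_j^*$, the machine $\M(\code{\N_1},\ldots,\code{\N_n})$ wins $F^*$.
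\end{theorem}

\begin{proof}
Take $\G=\emptyset$. If the sequent is provable, all states in the proof of Theorem \ref{sound} have level $0$. So the root state can serve as $s$, and $\M_s$ depends only on the codes of the $\N_j$, effectively.

Suppose the sequent is unprovable, and let $\M$ be given. For a program $e$, let $\N_j^e$ first run $e$ to obtain the code of a machine $\M_0$, and then act as the $\N_j$ constructed for $\M_0$ in Theorem \ref{compc}. The code of $\N_j^e$ is computable from $e$. By the recursion theorem, some $e$ outputs the code of $\M(\code{\N_1^e},\ldots,\code{\N_n^e})$. Under the interpretation given by Theorem \ref{compc}, all $\N_j^e$ win their games and this machine does not win $F^*$.
\end{proof}

Any logical solution of $\vec E\seq F$ yields such an $\M$: simulate it against copies of the $\N_j$, splitting a copy at each replication. If the logical solution uses an oracle, take an $O$ of PA degree that computes it. Free variables of a sequent can be replaced by fresh constants. So Theorem \ref{uniform} contains the completeness theorem of \cite{lbcs} and its nonalgorithmic version (Theorem 9.1 and Remark 9.2 there).

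\section{Why oracles are needed}

One would like to take $O=\emptyset$ in Theorem \ref{main}. The following theorem shows that no effective system can achieve this, and that the hypothesis on $O$ in condition 1(iii) is exact.

\begin{theorem}\label{hard}
If $O$ does not have PA degree, the set of single-conclusion inferences preserving $O$-computability is $\Pi^1_1$-hard. The same holds for polynomial time and for polynomial space. For $O=\emptyset$, all three sets are $\Pi^1_1$-complete.
\end{theorem}

\begin{proof}
Let $\mathsf Q$ be the conjunction of the axioms of Robinson arithmetic, and $\bar e$ the term $0$ followed by $e$ successor signs. We use standard facts \cite{hp}: $\mathsf Q$ decides $\Delta_0$ sentences and represents recursive relations, and in its models every standard element is $\leq$ every nonstandard one. Choose $\Delta_0$ formulas $\kappa_i$ such that $\exists t\,\kappa_i(x,t)$ defines $K_i$, and put
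\[\theta(x,y)=\exists t\leq y\,\bigl(\kappa_1(x,t)\wedge\forall z\leq t\,\neg\kappa_0(x,z)\bigr).\]
Let $a$ be nonstandard in a model of $\mathsf Q$. If $e\in K_1$, a standard witness makes $\theta(\bar e,a)$ true. If $e\in K_0$, any $t$ with $\kappa_1(\bar e,t)$ is nonstandard and so lies above a witness for $\kappa_0$; hence $\theta(\bar e,a)$ is false. Thus $\{e\mid\theta(\bar e,a)\}$ separates $K_1$ from $K_0$.

Take uniformly recursive linear orders $\prec_m$ of the natural numbers for which $\{m\mid{\prec_m}\text{ is a well-order}\}$ is $\Pi^1_1$-complete \cite{rogers}. Effectively find a formula $\lambda_m(x,y)$ representing ``$x\geq y$ or $y\prec_m x$'' in $\mathsf Q$. Consider the inference with the premises
\[\begin{array}{ll}
E_1=\mathsf Q\wedge\forall x\forall y\bigl(p(x)\wedge p(y)\to\lambda_m(x,y)\bigr),& E_2=\ada x\ade y(y=x'),\\[2pt]
E_3=\ada x\ada y(x=y\sqcup x\neq y),& E_4=\ada x\ada y\bigl(\theta(x,y)\sqcup\neg\theta(x,y)\bigr)
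\end{array}\]
and the conclusion $F=\ada x(p(x)\sqcup\neg p(x))$.

Suppose $\prec_m$ is a well-order and the premises are $O$-computable under $^*$. Then $E_1$ is true. Starting from the constant $0$ and using $E_2$, the oracle computes a name for each standard element. If a nonstandard element had a name, $E_4$ would give an $O$-computable separator of $K_1$ from $K_0$. So the named elements are exactly the standard ones. By $E_1$, the standard elements satisfying $p$, taken in increasing order, descend in $\prec_m$. There are therefore finitely many. We can solve $F^*$ by comparing the input with finitely many fixed names, using $E_3$. This takes polynomial time, or polynomial space, if the solution of $E_3$ does. So the inference preserves all three properties.

Suppose $\prec_m$ is not a well-order. Then some infinite set $Z$ descends in $\prec_m$ when listed in increasing order. Take the standard model, and let each constant of length $k+1$ name the number $k$. Under this essentially unary naming, $\Delta_0$ relations are decidable in polynomial time, and $E_2,E_3,E_4$ have solutions running in polynomial time and space. Interpret $p$ as a subset of $Z$ that $O$ does not compute. Then $E_1$ is true and $F$ is not $O$-computable. So the inference preserves none of the three properties.

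For the upper bound, let $T$ be the set of elementary sentences true under $^*$. By (G1) and (G2), whether a given machine wins $A^*$ is arithmetical in $T$: a lost play is witnessed by a finite computation that either contains a first illegal move by $\top$, or reaches a position with false elementarization and is followed by silence. Complexity bounds are arithmetical as well. The possible sets $T$ are exactly the complete consistent theories. So preservation is $\Pi^1_1$.
\end{proof}

\section{The ideal universe}

An interpretation is \textbf{ideal} if its objects are the constants and each names itself. The arithmetical theories of \cite{cla4} are interpreted in this way. More inferences are correct over the ideal universe; an example is the one from $\ada x\,p(x)$ to $\forall x\,p(x)$. Since we allow infinite pools, they can be captured without further rules.

Let $\vec E/\G$ be an inference with $\G$ finite. Let $C$ consist of $0$ and the constants occurring in it, and let $f$ be a unary function letter not occurring in it. Obtain $\vec E^+$ from $\vec E$ by adding
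\[\ada x\ada y(x=y\sqcup x\neq y),\qquad \ada x\ade y\bigl(y=f(x)\bigr),\]
and an elementary sentence saying that $f$ is injective, that $0$ is not in its range, and that the members of $C$ name distinct objects. Obtain $\G^+$ from $\G$ by adding all sentences
\begin{equation}\label{tv}
\ade z_1\ldots\ade z_m\bigl(\exists x\,\neg A(x,\vec z)\wedge\ada x\,A(x,\vec z)\bigr)
\end{equation}
with $m\geq0$ and $A$ elementary and constant-free.

\begin{theorem}\label{ideal}
Let $F\in\G$. Over ideal interpretations, $\vec E/\G$ preserves $O$-computability for every $O$ iff $\CLc(\G^+)$ proves $\vec E^+\seq F$. The same holds for polynomial time, and for polynomial space, with $\CLp$ in place of $\CLc$.
\end{theorem}

\begin{proof}
In an ideal interpretation we may take $f$ to be the successor function. The added premises then have solutions running in polynomial time and space. No sentence (\ref{tv}) has a solution, since Environment can name a counterexample to $A$ whenever one exists. So Theorem \ref{sound} gives the ``if'' direction.

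Suppose the sequent is unprovable. Take $O$ and $^*$ from Theorem \ref{compc} or Theorem \ref{compp}, applied to $\vec E^+/\G^+$. If $\vec b$ are constants and $A(c,\vec b)$ is true for all constants $c$, then $\forall xA(x,\vec b)$ is true. Otherwise, choosing $\vec b$ and falling silent would be a clocked solution of (\ref{tv}). By the Tarski--Vaught test, the named objects form an elementary substructure. By (G2), passing to it changes no game expressed by a sentence. So we may assume that all objects have names. By the added premises, the universe is infinite and $O$ decides whether two constants name the same object.

\emph{Renaming.} We build finite lists $L_0,L_1,\ldots$ of constants naming pairwise distinct objects. Places are counted from $0$, and $L_0$ has each $c\in C$ in place $c$. To get $L_{k+1}$, append the constant $k$ to $L_k$. In the polynomial case, append also all constants chosen in $R(\eta)$, for all nonvoid histories $\eta$ whose moves choose constants only from $L_k$. Always skip a constant whose object is already represented.

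Let $\nu(c)$ be the entry in place $c$ of the union of these lists. Let $\mu(b)$ be the $c$ for which $\nu(c)$ and $b$ name the same object. Sending $c$ to the object named by $\nu(c)$ is a bijection from the constants onto the universe. Pull $^*$ back along it to an ideal interpretation $^\dagger$. The maps $\nu$ and $\mu$ are $O$-computable and fix $C$. Translating chosen constants by them converts $O$-solutions of $A^*$ into $O$-solutions of $A^\dagger$ and back, for each sentence $A$ of $\vec E/\G$. This finishes the case of computability.

\emph{The polynomial case.} Put $R^\dagger(\eta)=\mu(R(\nu(\eta)))$, with the maps acting on chosen constants, and let the oracle $O^\dagger$ store $R^\dagger$ as $O$ stores $R$. Histories have boundedly many moves, so $|L_{k+1}|$ is bounded by a fixed polynomial in $|L_k|$. Let $b$ be the greatest constant chosen in $\eta$ (or $0$), and let $k$ be least with $b<|L_k|$. Then $k=0$ or $|L_{k-1}|\leq b$. The constants chosen in $R^\dagger(\eta)$ are below $|L_{k+1}|$, hence polynomially bounded in $b$. So the size of $R^\dagger(\eta)$ is at most linear in $|\eta|$. With the oracle $O^\dagger$, the machines $\N_j$ of Theorem \ref{compp} therefore solve the $E_j^\dagger$ in polynomial time and space.

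The lists grow strictly, because $L_{k+1}$ represents the $f$-images of the objects represented in $L_k$, and no finite set containing $0$ is closed under $f$. Moreover, $R$ and equality of named objects can be read from $O$ in polynomial time. So $\nu$, $\mu$ and $O^\dagger$ are computable from $O$ within computable time bounds.

Suppose some $G^\dagger$ with $G\in\G$ had a clocked $O^\dagger$-solution. Simulate it as a process, translating moves and queries. At the start and after each move, poll until there is a report or the deadline passes. There are boundedly many moves, so this solves $G^*$ with oracle $O$ within a computable time bound. That contradicts the choice of $O$ and $^*$.
\end{proof}

\end{document}
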